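\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniqueness for nonconvex eikonal equations]
{A necessary and sufficient condition for uniqueness in nonconvex eikonal equations}
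\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Dirichlet problem for $H(Du)=f(x)$ has at most one viscosity solution. Let $H$ be coercive and real analytic on $\R^n$, $n\ge2$, and let $I$ be an open interval of regular values. Uniqueness holds for all bounded domains and all continuous $f$ with values in $I$ if and only if the level sets $\{H=c\}$, $c\in I$, are nests of star-shaped hypersurfaces with a common center, in which each hypersurface lies in the kernel of the next. Sufficiency follows from a comparison principle for continuous Hamiltonians whose sublevel sets may have holes or be disconnected. When the condition fails, we construct a continuum of solutions with the same boundary values, with $f$ H\"older continuous of any prescribed exponent below one. The appendix shows that this range of exponents is optimal.
\end{abstract}

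\maketitle

\section{Introduction}

\subsection{Overview}
Let $\Om\subset\R^n$ be a bounded open set. We study the Dirichlet problem of eikonal type
\begin{equation}\label{E}
\begin{cases}
H(Du)=f(x) \quad &\text{ in } \Om,\\
u=g \quad &\text{ on } \partial\Om,
\end{cases}
\end{equation}
where $H$, $f$, $g$ are continuous and $H(p)\to+\infty$ as $|p|\to\infty$. The equation is understood in the viscosity sense and the boundary condition pointwise.

If a term $\lam u$ with $\lam>0$ is added to the left-hand side, the comparison principle of Crandall and Lions \cite{CL} holds whatever the shape of $H$. Without such a term the shape matters. For convex $H$ and $f>\min H$, uniqueness goes back to Kruzhkov \cite{Kr}, Crandall and Lions \cite{CL}, and Lions \cite{Li}. Ishii \cite{Is} found a direct proof, in which a subsolution is made strict by averaging it with a smooth strict subsolution. In the convex case the failure of uniqueness is also well understood. It is caused by the Aubry set, which is nonempty only at the critical level; see Fathi and Siconolfi \cite{FaSi}.

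Ishii's argument needs less than convexity. It works when the sublevel sets of $H$ are strictly star-shaped about a fixed point. Tran \cite{Tr} studied $H(Du)=0$ under a condition of this kind, namely $p\cdot DH-aH\ge\delta$ with $a,\delta>0$. Feldman and Souganidis \cite{FS} used star-shaped sublevel sets to obtain uniqueness for the metric problems of stochastic homogenization. For those problems, which are posed in half-spaces, they remarked that the correct assumption for uniqueness is unclear once the equation depends on $x$.

To our knowledge, the star-shaped case is the extent of the existing general theory in bounded domains of dimension $n\ge2$. It includes neither of the two standard nonconvex models
\begin{equation}\label{models}
H_{\rm hat}(p)=(|p|^2-1)^2,\qquad H_{\rm well}(p)=(p_1^2-1)^2+p_2^2+\dots+p_n^2
\end{equation}
in the range $0<f<1$, where their sublevel sets are an annulus and a pair of ovals, respectively. The basic problem is to decide for which Hamiltonians, and at which levels, \eqref{E} has at most one solution.

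\subsection{Main results}
We solve this problem for continuous right-hand sides. The kernel of a compact set $K$, denoted by $\ker K$, is the set of points $q$ such that $[q,p]\subset K$ for all $p\in K$. We write
\[
A\prec K \quad\text{ if }\quad A\subset \ker K\cap \inte K.
\]
Let $H$ be coercive and real analytic, and let $I$ be an open interval of regular values. Our main result (Theorem \ref{thm:main}) is that \eqref{E} has at most one solution for all $\Om$, $g$ and all continuous $f$ with values in $I$ if and only if there is a point $p_0$ such that every level set with $c\in I$ has the form
\[
\{H=c\}=\partial K_1\cup\dots\cup\partial K_m,\qquad \{p_0\}\prec K_1\prec K_2\prec\dots\prec K_m.
\]
This holds in every dimension $n\ge2$. Analyticity can be replaced by smoothness together with the absence of segments in the level sets. The classical theory corresponds to $m=1$. For $I=(0,1)$, uniqueness holds for $H_{\rm hat}$ and fails for $H_{\rm well}$.

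Sufficiency comes from a comparison principle for general continuous Hamiltonians $H(x,p)$ (Theorem \ref{thm:comp}). We remove the layers $\partial K_i$ one at a time, and pass from $H(p)$ to $-H(-p)$ after each removal. This inductive scheme is the one by which Qian, Tran and Yu \cite{QTY} decomposed effective Hamiltonians into quasiconvex and quasiconcave pieces; see also Armstrong, Tran and Yu \cite{ATY}, and Gao \cite{Gao}. Those papers decompose an ergodic constant. Here an arbitrary supersolution has to be decomposed, and the layers need not be convex. The tool for this is Lemma \ref{lem:gap}.

Necessity is proved in Section \ref{sec:nec}. Whenever the condition fails, we build a repelling closed characteristic of zero action, which acts like an Aubry set at regular levels. It may have to pass between different components of a level set, and it does so across shocks. The right-hand side can be taken in $C^{0,\alpha}$ for any $\alpha<1$.

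In the appendix we show that comparison does hold for $H_{\rm well}$ when $0<f<1$ is Lipschitz. Thus, in spite of coercivity, uniqueness can depend on the regularity of $f$, and the threshold is exactly the exponent one. We do not characterize uniqueness within the class of Lipschitz $f$, nor do we treat unbounded domains.

\section{Comparison for nested star-shaped layers}\label{sec:comp}

We denote by $D^+$ and $D^-$ the super- and subdifferential, and by $\sig_L$ the support function of a compact convex set $L$. We say that \emph{comparison holds} in $\Om$ if $u\le v$ on $\partial\Om$ implies $u\le v$ in $\Om$, for every upper semicontinuous subsolution $u:\ol\Om\to\R$ and lower semicontinuous supersolution $v:\ol\Om\to\R$.

The following standard facts will be used; see \cite{BCD,IsP}.
\begin{itemize}
\item Subsolutions of a coercive equation are locally Lipschitz. In particular, if $v$ is finite and lower semicontinuous in a ball and $D^-v\subset L$ there, then $v(x)-v(y)\le\sig_L(x-y)$ in that ball.
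\item (Perron's method.) For a coercive equation, between a continuous subsolution and a larger continuous supersolution there is a continuous solution.
\end{itemize}
The kernel of a compact set is closed and convex. If $q\in\ker K$ and $p\in\inte K$, then contracting a neighborhood of $p$ toward $q$ shows that $(q,p]\subset\inte K$. Hence
\begin{equation}\label{hull}
A\prec K,\ p\in\inte K\quad\Longrightarrow\quad \conv(A\cup\{p\})\subset\inte K.
\end{equation}

\subsection{Basic case}
For a single layer we use the argument of \cite{Is}. We include it because our supersolutions will take the value $+\infty$.

\begin{lem}\label{lem:one}
Let $\rho\in C(\Om\times\R^n)$ be positively $1$-homogeneous in $p$ and positive for $p\ne0$. Let $u:\ol\Om\to\R$ be upper semicontinuous and $v:\ol\Om\to(-\infty,+\infty]$ lower semicontinuous. Assume that, for $x\in\Om$, we have $\rho(x,\cdot)\le1$ on $D^+u(x)$, and $\rho(x,\cdot)\ge1$ on $D^-v(x)$ if $v(x)<\infty$. If $u\le v$ on $\partial\Om$, then $u\le v$ in $\Om$.
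\end{lem}

\begin{proof}
Suppose that $u>v$ somewhere. For $0<\lam<1$ we have $\lam u-v\le-(1-\lam)\min v$ on $\partial\Om$. So, for $\lam$ close to $1$, all maximum points of $\lam u-v$ lie in $\Om$. Let $(x_\ep,y_\ep)$ maximize $\lam u(x)-v(y)-|x-y|^2/(2\ep)$. Along a subsequence, $x_\ep$ and $y_\ep$ converge to one of these points. The vector $p_\ep=(x_\ep-y_\ep)/\ep$ satisfies
\[
\rho(x_\ep,p_\ep)\le\lam,\qquad \rho(y_\ep,p_\ep)\ge1.
\]
The first inequality bounds $p_\ep$, and in the limit we get $\lam\ge1$, a contradiction.
\end{proof}

\subsection{The steep set of a supersolution}
Given a function $v$ and a set $O$, let $v_O$ equal $v$ on $O$ and $+\infty$ elsewhere. The next lemma says that, if the subgradients of $v$ avoid a convex ring, then the region where they lie inside the ring can be discarded.

\begin{lem}\label{lem:gap}
Let $L,C\subset\R^n$ be compact convex sets, with $C$ strictly convex and $L\subset\inte C$. Let $v$ be finite and lower semicontinuous in an open set $U$, with
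\[
D^-v(x)\cap(C\setminus L)=\emptyset\quad\text{ for all } x\in U.
\]
Let $O$ be the closure in $U$ of $\{x: D^-v(x)\not\subset L\}$. Then $D^-v_O(x)\cap\inte C=\emptyset$ for all $x\in O$.
\end{lem}

\begin{proof}
The function $\sig=\sig_C$ is $C^1$ away from $0$, with $D\sig\in\partial C$. Fix $x_0\in O$ and a ball $B=B(x_0,r)\Subset U$. Set
\[
V(x)=\min_{y\in\ol B}\big(v(y)+\sig(x-y)\big),\qquad b(x)=\min_{y\in\partial B}\big(v(y)+\sig(x-y)\big).
\]
Both functions are continuous, and $V(x)-V(x')\le\sig(x-x')$. A minimizer $y$ for $V(x)$ cannot lie in $B\setminus\{x\}$, since then $D\sig(x-y)\in D^-v(y)\cap\partial C$. Therefore $V=\min\{v,b\}$ in $B$.

If $V(x_0)<b(x_0)$, then $v=V$ near $x_0$. This gives $D^-v\subset C$, and so $D^-v\subset L$, near $x_0$, contrary to $x_0\in O$. Hence $V(x_0)$ is attained at some $y\in\partial B$, and
\begin{equation}\label{descent}
v(y)\le v(x_0)-\sig(x_0-y).
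\end{equation}
We claim that $y\in O$. Otherwise $D^-v\subset L$ near $y$, and for small $t>0$ the point $y_t=y+t(x_0-y)$ satisfies
\[
v(y_t)+\sig(x_0-y_t)\le v(y)+t\sig_L(x_0-y)+(1-t)\sig(x_0-y)<V(x_0),
\]
which is impossible.

Now let $p\in D^-v_O(x_0)$. As $y\in O$ and $|y-x_0|=r$, \eqref{descent} yields
\[
\sig(x_0-y)-p\cdot(x_0-y)\le o(r)\quad\text{ as } r\to0.
\]
Thus $p\notin\inte C$.
\end{proof}

\subsection{General case}
Let $\psi\in C^1(\Om)\cap C(\ol\Om)$, and let $0<r_1<\dots<r_m$ be continuous functions on $\Om\times\mathbb S^{n-1}$. Put
\[
K_i(x)=\{D\psi(x)+t\theta\,:\,\theta\in\mathbb S^{n-1},\ 0\le t\le r_i(x,\theta)\}.
\]
We consider $H\in C(\Om\times\R^n)$ with the following properties at every $x\in\Om$.
\begin{itemize}
\item[(H1)] $H(x,\cdot)$ vanishes exactly on $\bigcup_i\partial K_i(x)$, changes sign across each $\partial K_i(x)$, and is positive outside $K_m(x)$.
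\item[(H2)] $K_1(x)\prec K_2(x)\prec\dots\prec K_m(x)$.
\end{itemize}
Condition (H2) is automatic if $K_2(x),\dots,K_m(x)$ are convex.

\begin{thm}\label{thm:comp}
Under {\rm (H1)--(H2)}, comparison holds for $H(x,Du)=0$ in the bounded open set $\Om$.
\end{thm}

\begin{proof}
Let $u,v$ be a subsolution and a supersolution with $u\le v$ on $\partial\Om$. Subtracting $\psi$ from both, we may take $\psi=0$. Let $\rho_i(x,p)=|p|/r_i(x,p/|p|)$, with $\rho_i(x,0)=0$. Only the sign of $H$ matters, so we may replace $H$ by
\[
H_m=(\rho_1-1)(\rho_2-1)\cdots(\rho_m-1).
\]
We use induction on $m$. Lemma \ref{lem:one} covers $m=1$. For $m\ge2$, let $O$ be the closure in $\Om$ of
\[
\{x\in\Om\,:\,\rho_m(x,p)\ge1\text{ for some } p\in D^-v(x)\}.
\]

\noindent{\bf Step 1.} We show that $\rho_m(x_0,p)\ge1$ whenever $x_0\in O$ and $p\in D^-v_O(x_0)$.

Suppose instead that $p\in\inte K_m(x_0)$. By (H2) and \eqref{hull}, there are compact convex sets $L,C$, with $C$ strictly convex, such that
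\[
K_{m-1}(x_0)\cup\{p\}\subset\inte L,\qquad L\subset\inte C,\qquad C\subset\inte K_m(x_0).
\]
For $x$ in a neighborhood $U$ of $x_0$ we have $K_{m-1}(x)\subset L$ and $C\subset\inte K_m(x)$. Since $v$ is a supersolution, every element of $D^-v(x)$ lies in $K_{m-1}(x)$ or outside $\inte K_m(x)$. So Lemma \ref{lem:gap} applies in $U$, and the set defined there is $O\cap U$. It gives $p\notin\inte C$, a contradiction.
\smallskip

\noindent{\bf Step 2.} The function $v_{O\cup\partial\Om}$ is lower semicontinuous on $\ol\Om$. Also $\rho_m(x,\cdot)\le1$ on $D^+u(x)$. By Step 1 and Lemma \ref{lem:one}, $u\le v$ on $O$. In particular, $u\le v$ on the boundary of the open set $\Om'=\Om\setminus O$.
\smallskip

\noindent{\bf Step 3.} Let $x\in\Om'$. If $p\in D^-v(x)$, then $\rho_m(x,p)<1$ and $H_m(x,p)\ge0$, so $H_{m-1}(x,p)\le0$. If $p\in D^+u(x)$, then $H_{m-1}(x,p)\ge0$. Indeed, this follows from $H_m\le0$ when $\rho_m<1$, while all other factors of $H_m$ are positive when $\rho_m=1$.

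Thus $-v$ is a subsolution and $-u$ a supersolution in $\Om'$ for the Hamiltonian $H_{m-1}(x,-p)$. This Hamiltonian satisfies (H1)--(H2) with the sets $-K_1(x),\dots,-K_{m-1}(x)$. The induction hypothesis gives $-v\le-u$ in $\Om'$.
\end{proof}

Taking the $K_i(x)$ to be balls, we obtain the following.

\begin{cor}
Let $\varphi\in C([0,\infty))$ be coercive and piecewise strictly monotone, with finitely many pieces. Let $\Om$ be a bounded domain, and let $f\in C(\Om)$ satisfy $f>\min\varphi$. If $f$ omits $\varphi(0)$ and all local extreme values of $\varphi$, then comparison holds for $\varphi(|Du|)=f(x)$ in $\Om$.
\end{cor}

\section{Characterization of uniqueness}\label{sec:main}

In this section and the next, $n\ge2$. The assumptions are these.
\begin{itemize}
\item[(H3)] $H\in C^\infty(\R^n)$ is coercive, and $I\subset H(\R^n)$ is a nonempty open interval such that $DH\ne0$ on $H^{-1}(I)$.
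\item[(H4)] No level set $\{H=c\}$ with $c\in I$ contains a segment.
\end{itemize}
A coercive real analytic $H$ satisfies (H4), since a level set containing a segment would contain a line.

We call the components of $H^{-1}(I)$ \emph{shells}. The flow of $DH/|DH|^2$ moves the level sets $\{H=c\}$, $c\in I$, into one another by an isotopy. Hence there are finitely many shells, and a shell $S$ meets $\{H=c\}$ in exactly one component. That component is a smooth compact hypersurface and bounds a compact set $K_S^c$. For fixed $S$, of any two distinct sets $K_S^c$, one lies in the interior of the other. For fixed $c$, the inclusions among the $K_S^c$ follow a pattern that does not depend on $c$.

\begin{thm}\label{thm:main}
Under {\rm (H3)--(H4)}, the following statements are equivalent.
\begin{itemize}
\item[(i)] Comparison holds for $H(Du)=f(x)$, for every bounded open set $\Om$ and every $f\in C(\ol\Om;I)$.
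\item[(ii)] Problem \eqref{E} has at most one solution in $C(\ol\Om)$, for every smooth bounded domain $\Om$, every $f\in C(\ol\Om;I)$ and every $g\in C(\partial\Om)$.
\item[(iii)] There is $p_0\in\R^n$ such that, for every $c\in I$, there are compact sets $K_1,\dots,K_m$ with
\[
\{H=c\}=\partial K_1\cup\dots\cup\partial K_m,\qquad \{p_0\}\prec K_1\prec\dots\prec K_m.
\]
\end{itemize}
Moreover, assume only {\rm (H3)}, and suppose that {\rm (iii)} fails. Then for every $\alpha\in(0,1)$ there are a smooth bounded domain $\Om$, $f\in C^{0,\alpha}(\ol\Om;I)$ and $g$ for which \eqref{E} has a continuum of Lipschitz solutions.
\end{thm}

Clearly (i) implies (ii). The last assertion, which contains the implication from (ii) to (iii), is proved in Section \ref{sec:nec}.

\begin{proof}[Proof that {\rm (iii)} implies {\rm (i)}]
We have $\{p_0\}\prec K_i$ for each $i$. If a ray from $p_0$ met $\partial K_i$ twice, then by \eqref{hull} the segment between the two points would lie in $\partial K_i$. This is excluded by (H4). So $\partial K_i$ is the radial graph of a function $r_i(c,\theta)$. The graph is compact, so $r_i(c,\cdot)$ is continuous, and the $\partial K_i$ are the components of $\{H=c\}$.

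It follows that $m$ is independent of $c$ and that $\partial K_i$ stays in one shell. Over a compact subinterval of $I$ the graph of $r_i$ is again compact, so $r_i$ is jointly continuous. Finally, $H-c$ changes sign across each $\partial K_i$, because $DH\neq0$, and is positive outside $K_m$. Theorem \ref{thm:comp} now applies to $H(p)-f(x)$, with $\psi(x)=p_0\cdot x$ and the radii $r_i(f(x),\theta)$.
\end{proof}

\begin{rem}
The following example shows the role of the kernels. Let $P$ be a homogeneous polynomial of degree $d\ge 2$ that is positive away from $0$. Put $K=\{P\le1\}$ and $H=(P-1)^2$. For $0<c<1$ the level set consists of the boundaries of $(1\pm\sqrt c)^{1/d}K$, and both are strictly star-shaped about $0$. Nevertheless, uniqueness for $I=(0,1)$ is equivalent to $tK\subset\ker K$ for all $0<t<1$, that is, to the convexity of $K$. On the other hand, $\ker K$ is a neighborhood of $0$. So for every $P$, uniqueness holds for $I=(c_0,1)$ with $c_0$ close to $1$.
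\end{rem}

\section{Closed characteristics and breakdown of uniqueness}\label{sec:nec}

We assume (H3) and fix $\alpha\in(0,1)$. In Subsections \ref{ss:poly}--\ref{ss:tang}, coercivity enters only through the weaker property $|H(p)|\to\infty$. The results there are therefore also valid for
\[
\check H(p)=-H(-p)
\]
and the interval $-I$. Note that $u$ is a subsolution of $\check H(Du)=f$ if and only if $v=-u$ is a supersolution of $H(Dv)=-f$, and likewise with the roles exchanged.

\subsection{A criterion for nonuniqueness}
A subsolution of $H(Du)=f$ is \emph{strict} in an open set if each point of the set has a neighborhood where $H(Du)\le f-\kappa$ for some constant $\kappa>0$. Strict supersolutions are defined similarly.

\begin{lem}\label{lem:crit}
Let $U$ be open, let $\gam\subset U$ be nonempty, compact and connected, and let $f\in C^{0,\alpha}_{\rm loc}(U;I)$. Let $u,v\in C(U)$ be a subsolution and a supersolution of $H(Du)=f$ such that $u=v$ on $\gam$ and $u<v$ in $U\setminus\gam$. Assume that one of them is strict in $U\setminus\gam$.

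Then there are a smooth domain $\Om\Subset U$, a smooth function $\kappa$ with $f+\kappa\in I$ on $\ol\Om$, and a continuum of Lipschitz solutions of $H(Dw)=f+\kappa$ in $\Om$ with the same boundary values.
\end{lem}

\begin{proof}
Choose a smooth domain $\Om$ with $\gam\subset\Om\Subset U$. If $u$ is strict, take $\kappa=0$. If $v$ is strict, take $\kappa=\sum\ep_j\chi_j$, where $\{\chi_j\}$ is a sufficiently fine partition of unity on $U\setminus\gam$ and the $\ep_j>0$ are small and decrease rapidly. Then $v$ is still a supersolution for $f+\kappa$, and $u$ is strict off $\gam$. We rename $f+\kappa$ as $f$.

Perron's method gives a solution $w$ with $u\le w\le v$ in $U$. By the usual doubling of variables, strictness prevents $u-w$ from having a local maximum in $U\setminus\gam$. Hence $w>u$ off $\gam$, while $w=u$ on $\gam$.

Let $0<\delta<\min_{\partial\Om}(w-u)$ and $d=\dist(\cdot,\partial\Om)$. Every subgradient of $w+Md$ in $\Om$ has length at least $M-{\rm Lip}(w|_{\ol\Om})$, so this function is a supersolution for large $M$. Since $u+\delta<w$ near $\partial\Om$, for large $M$ we also have
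\[
\max\{w,u+\delta\}\le\min\{w+\delta,w+Md\}\quad\text{ on }\ol\Om.
\]
The left side is a subsolution and the right side a supersolution. A solution between them equals $w$ on $\partial\Om$ and $w+\delta$ on $\gam$. It remains to vary $\delta$.
\end{proof}

\begin{rem}
For a Morse function $H$, nothing is lost by restricting to regular values. Suppose that $DH(p)=0$ and that $A=D^2H(p)$ is invertible. Put $v=p\cdot x+\frac12x\cdot A^{-1}x$ and $f=H(Dv)$. Then $DH(Dv)=x+O(|x|^2)$, so $u=v-|x|^4$ is a subsolution near $0$, strict off $0$. The proof of Lemma \ref{lem:crit} shows that uniqueness fails for every open interval containing $H(p)$.
\end{rem}

\subsection{Closed polygons of zero action}\label{ss:poly}
For an affine solution with gradient $p$, a characteristic run for time $\lam$ produces the displacement $\lam DH(p)$ and the action $\lam\,p\cdot DH(p)$. Accordingly, we set
\[
X(p)=\big(DH(p),\ p\cdot DH(p)\big)\in\R^{n+1}.
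\]
The admissible changes of gradient are described next.

\begin{defn}
Let $p'=p+s_1e$, where $|e|=1$ and $s_1\neq0$, and put $h(s)=H(p+se)$. The ordered pair $(p,p')$ is a \emph{regular link} if $h\in I$ and $h'>0$ on the closed interval between $0$ and $s_1$. It is a \emph{singular link} if $s_1>0$ and there is $s_0\in(0,s_1)$ such that
\[
\begin{cases}
h'(0)>0,\qquad h\ge h(0)=h(s_0)\ \text{ on }[0,s_0],\\
h'(s_0)=0<h''(s_0),\qquad h'>0\ \text{ on }(s_0,s_1],\qquad h([s_0,s_1])\subset I.
\end{cases}
\]
A \emph{chain} is a finite sequence in which consecutive points form links. A nonempty family $\cS$ of shells is \emph{linked} if there is a chain from any point of $\bigcup\cS$ to any other.
\end{defn}

For every link, $e\cdot DH>0$ at both $p$ and $p'$, so $DH(p)$ and $DH(p')$ do not point in opposite directions. Regular links are reversible. If $\eta>0$ is small and $|p'-p|\ll\eta$, then $p$, $p+\eta DH(p)$, $p'$ is a chain of regular links. Thus every path in a shell can be approximated uniformly by a chain of short regular links with the same endpoints. In particular, a single shell is a linked family.

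Call $p\in H^{-1}(I)$ \emph{nondegenerate} if the quadratic form $D^2H(p)$ is nondegenerate on $DH(p)^\perp$. Every shell contains such a point, for instance a point of $\partial K_S^c$ farthest from the origin.

\begin{lem}\label{lem:poly}
Let $\cS$ be linked, and assume that
\begin{equation}\label{span}
\text{the convex cone generated by $\{X(p):p\in\textstyle\bigcup\cS\}$ is $\R^{n+1}$.}
\end{equation}
Then there are a closed chain $p_1,\dots,p_N,p_{N+1}=p_1$ and numbers $\lam_j>0$ such that
\begin{itemize}
\item[(a)] $\sum_j\lam_jX(p_j)=0$, the $X(p_j)$ span $\R^{n+1}$, and $p_1$ is nondegenerate;
\item[(b)] the closed polygon with successive edges $\lam_jDH(p_j)$ is simple.
\end{itemize}
\end{lem}

The insertion of short edges in Step 3 below is a known way of drawing a simple planar polygon with prescribed angles; see Culberson and Rawlins \cite{CR}.

\begin{proof}
Choose a finite set $P\subset\bigcup\cS$ that contains a nondegenerate point and such that $X(P)$ generates the cone $\R^{n+1}$. Writing $-\sum_{p\in P}X(p)$ as a nonnegative combination, we find $\lam_p>0$ with $\sum_{p\in P}\lam_pX(p)=0$.
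\smallskip

\noindent{\bf Step 1.} There are a linear surjection $\Pi:\R^n\to\R^2$ and a closed curve in a shell of $\cS$ along which $\Pi DH$ does not vanish and has winding number $\pm1$. For $n=2$, take the identity and a level curve. For $n\ge3$, use that the Gauss map of the level set is a local diffeomorphism near a nondegenerate point. If $\nu$ is the normal there, take orthonormal vectors $a,b\perp\nu$, let $\Pi$ be the projection onto their span, and lift the small circle $\nu\cos\eta+(a\cos t+b\sin t)\sin\eta$.

Approximate this curve by a closed chain $\mathcal L$ of short regular links, based at a point $p_*$. For each $p\in P$, fix a chain from $p$ to $p_*$ and a chain from $p_*$ to $p$. After a small perturbation, $\Pi$ is injective on the span of $DH(p)$ and $DH(p')$ for each of the finitely many links $(p,p')$ involved. Each link then has a \emph{turning angle} in $(-\pi,\pi)$, measured from $\Pi DH(p)$ to $\Pi DH(p')$. The total turning of $\mathcal L$ is $2\pi$ in one direction and $-2\pi$ in the other.
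\smallskip

\noindent{\bf Step 2.} Order $P$ cyclically by the argument of $\Pi DH(p)$. These vectors generate the cone $\R^2$, so the gaps between consecutive arguments lie in $[0,\pi)$. The vectors $\lam_pDH(p)$, in this order, form a closed polygon. Its projection is a convex polygon traversed once, so it is simple.

Join each $p\in P$ to its successor by a chain that goes to $p_*$, runs around $\mathcal L$ some number of times in either direction, and then goes to the successor. Choose this number so that the total turning equals the corresponding gap. We call these chains \emph{blocks}. Their concatenation is the desired closed chain. It remains to choose the $\lam_j$.
\smallskip

\noindent{\bf Step 3.} Suppose that $l\ge2$ angles in $(-\pi,\pi)$ have their sum in $[0,\pi)$. Then two consecutive ones have their sum in $(-\pi,\pi)$. Indeed, either two consecutive ones have nonpositive product, or all are positive. So we can delete the intermediate points of each block one at a time, in such a way that the two turning angles at the deleted point add up to an angle in $(-\pi,\pi)$. At each deletion, the three projected directions involved lie in an open half-plane. At the end only $P$ remains.

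Now start from the polygon of Step 2 and undo the deletions in reverse order. Give each reinserted point a small coefficient $t>0$. Restore the relation $\sum\lam_jX(p_j)=0$ by changing the coefficients of the points of $P$ by $O(t)$.

The new polygon is simple for small $t$. To see this, note that some linear function increases strictly along the new edge and its two neighbors. Edges that were disjoint remain disjoint. The new edge is close to an old vertex, which is at a positive distance from all edges but those two neighbors. Finally, consecutive edges never have opposite directions. After finitely many insertions and a cyclic relabeling, (a) and (b) hold.
\end{proof}

\subsection{A repelling closed characteristic}
We now turn the polygon into a characteristic of a viscosity solution. A singular link will produce a shock that the characteristic enters transversally and leaves tangentially. Singularities of this type are known as equivocal surfaces in differential games; see \cite{Me}.

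\begin{prop}\label{prop:loop}
Let $\cS$ be linked and satisfy \eqref{span}. Then there are a simple closed curve $\gam$, a neighborhood $U$ of $\gam$, $f\in C^{0,\alpha}_{\rm loc}(U;I)$ and $u,W\in C(U)$ with the following properties. The function $W$ solves $H(DW)=f$, and $u$ is a subsolution. We have $u=W$ on $\gam$, while $u<W$ and $u$ is strict in $U\setminus\gam$.
\end{prop}

\begin{proof}
Take the polygon of Lemma \ref{lem:poly}. We round its corners, define $W$, and then find $u$ in the form $W-\Phi^k$, where $\Phi$ is a Lyapunov function for $\gam$.
\smallskip

\noindent{\bf Step 1.} We first build a model for one link $(p,p')$. Write $x=ye+z$ with $z\perp e$. For a regular link, let $s(y)$ be smooth and monotone, equal to $0$ for $y\le0$ and to $s_1$ for $y\ge1$. For a singular link, let $s=0$ for $y<0$, and let $s$ be smooth on $(0,\infty)$ with values in $(s_0,s_1]$, such that
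\[
s(y)=s_0+y^{\alpha/2}\ \text{ for small } y\ge0,\qquad s(y)=s_1\ \text{ for } y\ge1.
\]
For a scale $r>0$, define
\[
W(x)=p\cdot x+\int_0^ys(t/r)\,dt,\qquad f(x)=h(s(y/r)).
\]
Then $f$ takes values in $I$. In the regular case, $W$ is a smooth solution of $H(DW)=f$.

In the singular case, $f=h(0)$ for $y\le0$ and $f>h(0)$ for $y>0$. Also $|Df|\le Cy^{\alpha-1}$ for $y>0$, so $f\in C^{0,\alpha}$. On $\{y=0\}$ we have $D^+W=\emptyset$ and $D^-W=[p,p+s_0e]$, and $H\ge h(0)=f$ on this segment. So $W$ is a viscosity solution in this case as well.

Write $\xi=DH(DW)=w(y)e+\xi^\perp(y)$ with $\xi^\perp\perp e$. Then $w(y)=h'(s(y/r))$ is positive, except at $y=0$ in the singular case, where $w$ is comparable to $y^{\alpha/2}$ as $y\downarrow0$. We may therefore set
\[
\tau(y)=\int_0^y\frac{dt}{w(t)},\qquad \zeta(y)=\int_0^y\frac{\xi^\perp(t)}{w(t)}\,dt.
\]
The curve $z=\zeta(y)$ is a trajectory of $\xi$. It has the direction $DH(p)$ for $y<0$ and $DH(p')$ for $y>r$. Call its part with $0\le y\le r$ the \emph{corner arc}. The displacement and the increment of $W$ along this arc form a vector $rY\in\R^{n+1}$, with $Y$ independent of $r$.
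\smallskip

\noindent{\bf Step 2.} Let $Y_j$ correspond to the link $(p_j,p_{j+1})$. By (a), there are $\lam_j(r)=\lam_j+O(r)$ such that
\begin{equation}\label{close}
\sum_j\lam_j(r)X(p_j)+r\sum_jY_j=0.
\end{equation}
Let $\gam$ consist of the edges $\lam_j(r)DH(p_j)$ alternating with translates of the corner arcs. It is closed by \eqref{close}. It is simple for small $r$, by (b) and because the coordinate $y$ of each corner increases strictly along its arc and the two adjacent edges. Fix such an $r$.

Near each corner use the translated model of Step 1. Along the $j$-th edge both neighboring models have gradient $p_j$, so they agree up to a constant. The last component of \eqref{close} says that the constants can be chosen consistently around $\gam$. We obtain a solution $W$ of $H(DW)=f$ near $\gam$. The initial point of the arc of a singular link will be called a \emph{singular vertex}.
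\smallskip

\noindent{\bf Step 3.} In the coordinates of a corner, put
\[
\Phi^+=\exp(\tau(y))\,|z-\zeta(y)|^2.
\]
For a singular link we use this function only for $y\ge0$. Direct differentiation gives, on bounded sets,
\begin{equation}\label{Phi}
\xi\cdot D\Phi^+=\Phi^+,\qquad |D\Phi^+|^2\le Cw^{-2}\Phi^+.
\end{equation}
For a regular link let $\Phi^-=\Phi^+$. For a singular link write $DH(p)=w_0e+\xi_0^\perp$, and define for all $y$
\[
\Phi^-=\frac18\exp(y/w_0)\,\Big|z-\frac{y}{w_0}\xi_0^\perp\Big|^2,\quad\text{ so that }\quad DH(p)\cdot D\Phi^-=\Phi^-.
\]

Near the middle third of the $j$-th edge we now have two smooth functions, $\Phi^+_{j-1}$ from the preceding corner and $\Phi^-_j$ from the following one. Both are comparable to the squared distance from the edge, and both satisfy $\xi\cdot D\Phi=\Phi$. Multiply the pairs $\Phi^\pm_2,\dots,\Phi^\pm_N$ successively by large constants, so that $\Phi_j^-\ge\Phi^+_{j-1}$ there for $j=2,\dots,N$.

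On each edge write $x=x_j+tDH(p_j)+z$, where $x_j$ lies on the edge and now $z\perp DH(p_j)$. Set
\[
\Phi=(1-\chi(t))\Phi^+_{j-1}+\chi(t)\Phi_j^-,
\]
where $\chi$ is smooth and increases from $0$ to $1$ within the middle third. Near the corner arcs let $\Phi=\Phi^+$. For $j\ge2$ we have $\xi\cdot D\Phi\ge\Phi$ near the $j$-th edge.
\smallskip

\noindent{\bf Step 4.} On the first edge we only know that
\[
DH(p_1)\cdot D\Phi\ge(1-C\beta(t))\Phi.
\]
Here $\beta\ge0$ is a smooth function that is supported in the middle third and equals $1$ on the support of $\chi'$. To make up for the loss, we defocus the characteristics.

Let $A$ be the invertible symmetric operator on $DH(p_1)^\perp$ defined by $D^2H(p_1)$. Add $\frac\Lambda2\beta(t)\,z\cdot A^{-1}z$ to $W$ near this edge, and redefine $f=H(DW)$ and $\xi=DH(DW)$ there. Close to the edge, $f$ still takes values in $I$, and
\[
\xi=(1+O(|z|))DH(p_1)+\Lambda\beta z+O(|z|^2).
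\]
Since $\Phi$ vanishes to second order on the edge, we have $DH(p_1)\cdot D\Phi=O(|z|^2)$ and $z\cdot D\Phi=2\Phi+O(|z|^3)$. Hence
\[
\xi\cdot D\Phi\ge\big(1+(2\Lambda-C)\beta\big)\Phi-O(|z|^3).
\]
Choose $\Lambda=C$. Then, near every point of $\gam$ other than a singular vertex, $W$ and $\Phi$ are smooth, $\Phi$ vanishes exactly on $\gam$, and
\[
\xi\cdot D\Phi\ge\tfrac12\Phi,\qquad |D\Phi|^2\le C\Phi.
\]
Fix an integer $k\ge2$ with $1-1/k>\alpha$, and let $u=W-\Phi^k$ near such points. By Taylor's formula,
\begin{equation}\label{taylor}
H(Du)\le f-\tfrac k2\Phi^k+C\Phi^{2k-1}\le f-\tfrac12\Phi^k
\end{equation}
close to $\gam$. So $u$ has the required properties there.
\smallskip

\noindent{\bf Step 5.} It remains to define $u$ in a small ball around a singular vertex. Use the coordinates of Step 1, and set
\[
u^-=p\cdot x-(\Phi^-)^k,\qquad u^+=W-(\Phi^+)^k,\qquad
u=\begin{cases}u^-&\text{ if } y<0,\\ \max\{u^-,u^+\}&\text{ if } y\ge0.\end{cases}
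\]
Since $|\zeta(y)|^2\le Cy^{2-\alpha}$, we have $\Phi^-\le\frac13\Phi^++Cy$ for $y\ge0$ in a small ball. Therefore $(\Phi^-)^k\le(\frac23\Phi^+)^k+Cy^k$. As $0\le W-p\cdot x\le Cy$, it follows that
\begin{equation}\label{active}
(\Phi^+)^k\le Cy\quad\text{ wherever } y\ge0\text{ and } u^+\ge u^-.
\end{equation}
In particular, $u^+<u^-$ on $\{y=0\}$ except at the vertex, where the two agree. So $u$ is continuous. Clearly $u\le W$, with equality exactly on $\gam$. At points of $\gam$ with $y>0$ we have $u^+=W>u^-$. Thus the present definition agrees with that of Step 4 near all points of $\gam$ in the ball other than the vertex.

We check the subsolution property. As in \eqref{taylor},
\[
H(Du^-)\le h(0)-\tfrac12(\Phi^-)^k\le f.
\]
The last inequality is strict off $\gam$, because $f>h(0)$ for $y>0$. Next let $\Psi=(\Phi^+)^k$, and consider a point with $y>0$ and $u^+\ge u^-$. By \eqref{Phi} and \eqref{active},
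\[
\xi\cdot D\Psi=k\Psi,\qquad |D\Psi|^2\le Cy^{-\alpha}\Psi^{2-1/k}\le Cy^{1-1/k-\alpha}\,\Psi.
\]
By the choice of $k$, in a small enough ball this gives
\[
H(Du^+)\le f-k\Psi+C|D\Psi|^2\le f-\Psi.
\]
At each point, $u$ is touched from below by $u^-$, or else $y>0$ and it is touched from below by $u^+$. Any element of $D^+u$ equals the gradient of the touching function. Hence $u$ is a subsolution, and the estimates above show that it is strict off $\gam$. Restricting to a thin neighborhood $U$ of $\gam$ completes the proof.
\end{proof}

\subsection{Existence of singular links}\label{ss:tang}
For $c\in I$, call the components of $\{H\ne c\}$ \emph{chambers}. A chamber has the form
\begin{equation}\label{chamber}
D=\inte B\setminus(A_1\cup\dots\cup A_l),
\end{equation}
where the \emph{holes} $A_i$ are disjoint sets of the form $K_S^c$, and $B$ is either of this form or all of $\R^n$.

\begin{lem}\label{lem:tang}
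Let $D$ be a chamber in which $H>c$. Let $\Gam$ be a component of $\partial D$, and let $E$ be the component of $\R^n\setminus\Gam$ containing $D$. Assume that $q\in E$, that $H(q)<c$, and that some segment from $q$ to a point of $E$ is not contained in $E$.

Then there is a singular link $(p,p')$ with $p'$ in the shell of $\Gam$ and $p$ in the shell of another component of $\partial D$. The point $p$ can be taken arbitrarily close to $\{H=c\}\cap\conv(\{q\}\cup\Gam)$.
\end{lem}

\begin{proof}
{\bf Step 1.} We claim that, for almost every $(a,b)\in\R^n\times\R^n$, the critical points of $h(s)=H(a+sb)$ with values in $I$ are nondegenerate and have distinct values.

Where $h(s)\in I$, the map $(a,b,s)\mapsto h'(s)$ is a submersion. Indeed, the variation $(\delta a,\delta b)=(-s\eta,\eta)$ changes it at the rate $DH(a+sb)\cdot\eta$. The parametric transversality theorem gives nondegeneracy.

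Next consider
\[
(a,b,s,s')\mapsto\big(h'(s),\ h'(s'),\ h(s)-h(s')\big)
\]
on the open set where $s\ne s'$, both values lie in $I$, and $h''(s)h''(s')\neq0$. This map is a submersion at its zeros. The variables $s,s'$ account for the first two components, and the variation $(-s'\eta,\eta)$ changes the third at the rate $(s-s')DH(a+sb)\cdot\eta$. So for almost every $(a,b)$, zero is a regular value of a map from an open subset of $\R^2$ to $\R^3$, and is therefore not attained.
\smallskip

\noindent{\bf Step 2.} The set $\{q'\in E:[q,q']\subset E\}$ is open, nonempty and different from the connected set $E$. Take a point $q'\in E$ on its boundary. Then $[q,q']$ lies in $\ol E$ and meets $\Gam$.

Let $S$ be the shell of $\Gam$, and let $T=S\cap\{|H-c|<\eta\}$. Choose $\eta>0$ so small that $\ol T\subset S$ and $q,q'\notin\ol T$. The minimum of $H$ on $[q,q']\cap\ol T$ is $c$.

Let $\ell$ be a segment that is generic in the sense of Step 1, with endpoints close to $q$ and $q'$. The minimum $c'$ of $H$ on $\ell\cap\ol T$ tends to $c$ as $\ell$ tends to $[q,q']$. It is therefore attained at a point $\bar p\in T$ interior to $\ell$, which is a nondegenerate local minimum of $H|_\ell$.

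At the endpoint of $\ell$ near $q$ we have $H<c'$. Moving from $\bar p$ toward that endpoint, let $p$ be the first point at which $H$ returns to the value $c'$. Critical values are distinct, so $H|_\ell$ crosses $c'$ transversally at $p$. Hence $(p,p')$ is a singular link for $p'\in\ell$ slightly beyond $\bar p$.

If $p$ were in $S$, it would be in $T$, and the crossing would contradict the minimality of $c'$. Finally, $H>c'$ on the open segment $(p,\bar p)$, so $p$ and $\bar p$ lie on the boundary of one chamber at level $c'$. Under the isotopy of level sets this chamber corresponds to $D$. The assertion on the position of $p$ holds because $H(p)=c'$ and $p$ lies between a point near $q$ and a point near $\Gam$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
Suppose that no $\Om$, $f$, $g$ as in the last assertion of the theorem exist for our fixed $\alpha$. We deduce (iii).
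\smallskip

\noindent{\bf Step 1.} No linked family for $H$ satisfies \eqref{span}. Otherwise Proposition \ref{prop:loop} and Lemma \ref{lem:crit}, applied to the pair $u\le W$, would give a contradiction. The same is true for $\check H$; there we apply Lemma \ref{lem:crit} to the pair $-W\le-u$, in which the supersolution is strict. Thus Steps 2 and 3 below apply to both $H$ and $\check H$.
\smallskip

\noindent{\bf Step 2.} Let $\cS$ be linked. We claim that the sets $K_S^c$, for $S\in\cS$ and $c\in I$, have a common point in their kernels, and that $DH$ points out of all of them or into all of them.

By Step 1, the vectors $X(p)$ lie in a closed half-space. So there is $(b,\mu)\in\R^{n+1}\setminus\{0\}$ with
\[
(b+\mu p)\cdot DH(p)\ge0\quad\text{ on }\textstyle\bigcup\cS.
\]
Let $K=K_S^c$, let $\nu$ be its outer normal, and write $DH=\epsilon|DH|\nu$ on $\partial K$, with $\epsilon=\pm1$. The divergence theorem gives
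\[
0\le\int_{\partial K}\epsilon\,(b+\mu p)\cdot\nu=\epsilon\mu n|K|.
\]
If $\mu=0$, then $b\cdot\nu\equiv0$, which is false at a maximum point of $b\cdot p$ on $K$. So $\mu\neq0$, and $\epsilon$ is the sign of $\mu$. With $p_0=-b/\mu$ we get $(p-p_0)\cdot\nu\ge0$ on $\partial K$. Hence $K$ is forward invariant under the flow of the vector field $p_0-p$, that is, $p_0\in\ker K$. This proves the claim.

Now let $D$ be a chamber \eqref{chamber} in which $H>c$. Its holes are disjoint, and $DH$ points out of the holes but into $B$. By the claim, no linked family contains the shells of two components of $\partial D$. Draw an arrow from one component of $\partial D$ to another if there is a singular link from the shell of the first to the shell of the second. The shells along a directed cycle would form a linked family. Therefore
\begin{equation}\label{acyclic}
\text{the arrows contain no directed cycle.}
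\end{equation}

\noindent{\bf Step 3.} We show that such a chamber $D$ has at most one hole, and that $A_i\prec B$ if $D$ is bounded. Note that $H<c$ just inside each hole and just outside $B$. Note also that the segment condition of Lemma \ref{lem:tang} always holds when $E=\R^n\setminus A_i$.

Suppose that $D$ is bounded and some hole $A_i$ is not contained in $\ker B$. Since $\ker B$ is closed and convex, it omits a point of $\partial A_i$, and hence a nearby point $q\in A_i$ with $H(q)<c$. Some segment from $q$ to a point of $\inte B$ then leaves $B$. Lemma \ref{lem:tang} gives an arrow into $\partial B$. Applied with a point $q$ just outside $B$, it also gives an arrow into each $\partial A_j$. So every component of $\partial D$ has an incoming arrow, and this contradicts \eqref{acyclic}. Thus $A_i\prec B$ for all $i$.

By \eqref{hull}, $\conv(A_1\cup\dots\cup A_l)$ is a compact subset of $\inte B$; this is trivially true if $B=\R^n$. Suppose that $l\ge2$. For each $j$, apply Lemma \ref{lem:tang} with $\Gam=\partial A_j$ and $q$ just inside another hole. By its last assertion, we get an arrow into $\partial A_j$ that does not come from $\partial B$. So each hole has an incoming arrow from another hole, again contrary to \eqref{acyclic}.
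\smallskip

\noindent{\bf Step 4.} By symmetry, the conclusion of Step 3 also holds for chambers in which $H<c$. Starting from the unbounded chamber and moving inward, we find that
\[
\{H=c\}=\partial K_1\cup\dots\cup\partial K_m\quad\text{ with }\quad K_1\prec\dots\prec K_m.
\]
The innermost set is $K_S^c$ for a shell $S$ that does not depend on $c$. Step 2, with $\cS=\{S\}$, gives a point $p_0\in\ker K_S^c$ for all $c\in I$. Since $I$ is open and these sets are strictly nested, $p_0$ is interior to each of them. This proves (iii). \qed

\begin{rem}
If the sets $K_S^c$ of a single shell have no common point in their kernels, then $\{S\}$ satisfies \eqref{span}. In that case only regular links are needed, and the counterexample has $f\in C^\infty$.
\end{rem}

\section{Appendix: Lipschitz right-hand sides}

The choice of $k$ in Proposition \ref{prop:loop} requires $\alpha<1$. We show here that this restriction is not an artifact of the construction. Let $H\in C^1(\R^n)$ be coercive, let $J$ be a compact interval, and assume the following.
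\begin{itemize}
\item[(H5)] $H^{-1}(J)$ is a union of nonempty compact sets $S_1,\dots,S_m$ such that
\[
S_i\cap\conv(S_1\cup\dots\cup S_{i-1})=\emptyset\quad\text{ for } i\ge2.
\]
Moreover, there are $q_i\in\R^n$ and $\epsilon_i=\pm1$ with $\epsilon_i(p-q_i)\cdot DH(p)>0$ on $S_i$.
\end{itemize}

\begin{thm}\label{thm:lip}
Under {\rm (H5)}, comparison holds for $H(Du)=f(x)$, for every bounded open set $\Om$ and every Lipschitz function $f:\Om\to J$.
\end{thm}

The proof doubles variables with the Legendre transform of a function that is convex in $p$ and strictly monotone along characteristics. Convexity in $p$ has a similar role for the dissipative Mather measures of Cagnetti, Gomes and Tran \cite{CGT}.

\begin{proof}
Let $u\le v$ on $\partial\Om$, and suppose that $\max(u-v)>0$. Choose an open set $\Om'\Subset\Om$ that contains all maximum points. The subsolution $u$ is Lipschitz on $\ol{\Om'}$. Below, $(x,t)$ ranges over a compact neighborhood of its graph, and $\Lambda$ is the Lipschitz constant of $f$.
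\smallskip

\noindent{\bf Step 1.} Let $g_1=1$, and let $g_i(p)=\dist(p,\conv(S_1\cup\dots\cup S_{i-1}))^2$ for $i\ge2$. These functions are convex and $C^1$. We have $g_i>0$ on $S_i$, while $g_i$ and $Dg_i$ vanish on $S_j$ for $j<i$. Define
\[
G(x,t,p)=\frac{|p|^2}2+\sum_{i=1}^mN_iE_i(x,t)g_i(p),\qquad E_i=\exp\big(-\epsilon_i\mu_i(t-q_i\cdot x)\big),
\]
and
\[
R=-DH(p)\cdot(G_x+G_t\,p)-\Lambda|G_p|.
\]
Then
\[
R\ge-\Lambda|p|+\sum_{i=1}^mN_iE_i\big(\mu_ig_i\,\epsilon_i(p-q_i)\cdot DH-\Lambda|Dg_i|\big).
\]
Choose $\mu_i>0$ so that the $i$-th bracket is at least $1$ on $S_i$. The terms of index larger than $i$ vanish on $S_i$. Hence we can choose $N_1,\dots,N_m$ successively so large that
\begin{equation}\label{escape}
R\ge1\quad\text{ for } p\in H^{-1}(J).
\end{equation}

\noindent{\bf Step 2.} Let $L(x,t,\eta)=\max_p\big(p\cdot\eta-G(x,t,p)\big)$. This function is $C^1$, and
\[
C^{-1}|\eta|^2-C\le L\le|\eta|^2/2.
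\]
At the maximizer $p=L_\eta$ we have $\eta=G_p$, $L_x=-G_x$ and $L_t=-G_t$.

Let $(x,y)$ maximize
\[
u(x)-v(y)-\ep L\Big(x,u(x),\frac{x-y}\ep\Big)
\]
on $\ol{\Om'}\times\ol{\Om'}$, and put $\eta=(x-y)/\ep$. Comparison with the value at $(y,y)$ gives $L(x,u(x),\eta)\le C|\eta|$, so $\eta$ is bounded. Along a subsequence $\ep\to0$, both $x$ and $y$ tend to a maximum point $\bar x\in\Om'$ of $u-v$.

Varying $y$ shows that $Q=L_\eta\in D^-v(y)$. Varying $x$, and using that $u$ is Lipschitz, shows that $D^+u(x)$ contains
\[
P=\frac{Q+\ep L_x}{1-\ep L_t}=Q-\ep(G_x+G_tQ)+O(\ep^2).
\]
So $H(P)\le f(x)$ and $H(Q)\ge f(y)$. In particular, $H(Q)\to f(\bar x)\in J$. Subtracting the two inequalities gives
\[
-\ep DH(Q)\cdot(G_x+G_tQ)\le\Lambda\ep|\eta|+o(\ep).
\]
Since $\eta=G_p$, this reads $R(x,u(x),Q)\le o(1)$, contrary to \eqref{escape}.
\end{proof}

\begin{cor}
Let $n\ge2$, and consider $H_{\rm well}(Du)=f(x)$ with $f\in C(\ol\Om)$ and $0<f<1$. Comparison holds whenever $f$ is Lipschitz. For every $\alpha<1$, there are a smooth bounded domain and $f\in C^{0,\alpha}$ for which the Dirichlet problem, with suitable boundary data, has a continuum of solutions.
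\end{cor}

\begin{proof}
The critical values of $H=H_{\rm well}$ are $0$ and $1$. For $0<c<1$, the level set has two components, separated by $\{p_1=0\}$. So condition (iii) fails, and Theorem \ref{thm:main} gives the second statement.

For a compact interval $J\subset(0,1)$, the sets $S_\pm=H^{-1}(J)\cap\{\pm p_1>0\}$ are compact and have disjoint convex hulls. On $S_+$,
\[
(p-e_1)\cdot DH=4p_1(p_1+1)(p_1-1)^2+2(p_2^2+\dots+p_n^2)>0,
\]
and symmetrically $(p+e_1)\cdot DH>0$ on $S_-$. Thus (H5) holds, and Theorem \ref{thm:lip} gives the first statement.
\end{proof}

The following remains open.

\begin{quest}
For which $H$ and $I$ does \eqref{E} have at most one solution for all Lipschitz $f$ with values in $I$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{ATY} S. N. Armstrong, H. V. Tran, Y. Yu,
\emph{Stochastic homogenization of a nonconvex Hamilton--Jacobi equation},
Calc. Var. Partial Differential Equations 54 (2015), 1507--1524.

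\bibitem{BCD} M. Bardi, I. Capuzzo-Dolcetta,
\emph{Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations},
Birkh\"auser, 1997.

\bibitem{CGT} F. Cagnetti, D. Gomes, H. V. Tran,
\emph{Aubry--Mather measures in the nonconvex setting},
SIAM J. Math. Anal. 43 (2011), 2601--2629.

\bibitem{CL} M. G. Crandall, P.-L. Lions,
\emph{Viscosity solutions of Hamilton--Jacobi equations},
Trans. Amer. Math. Soc. 277 (1983), 1--42.

\bibitem{CR} J. Culberson, G. Rawlins,
\emph{Turtlegons: generating simple polygons from sequences of angles},
Proc. 1st ACM Symposium on Computational Geometry (1985), 305--310.

\bibitem{FaSi} A. Fathi, A. Siconolfi,
\emph{PDE aspects of Aubry--Mather theory for quasiconvex Hamiltonians},
Calc. Var. Partial Differential Equations 22 (2005), 185--228.

\bibitem{FS} W. M. Feldman, P. E. Souganidis,
\emph{Homogenization and non-homogenization of certain non-convex Hamilton--Jacobi equations},
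J. Math. Pures Appl. 108 (2017), 751--782.

\bibitem{Gao} H. Gao,
\emph{Stochastic homogenization of certain nonconvex Hamilton--Jacobi equations},
arXiv:1803.08633.

\bibitem{Is} H. Ishii,
\emph{A simple, direct proof of uniqueness for solutions of the Hamilton--Jacobi equations of eikonal type},
Proc. Amer. Math. Soc. 100 (1987), 247--251.

\bibitem{IsP} H. Ishii,
\emph{Perron's method for Hamilton--Jacobi equations},
Duke Math. J. 55 (1987), 369--384.

\bibitem{Kr} S. N. Kruzhkov,
\emph{Generalized solutions of Hamilton--Jacobi equations of eikonal type. I},
Math. USSR Sb. 27 (1975), 406--446.

\bibitem{Li} P.-L. Lions,
\emph{Generalized Solutions of Hamilton--Jacobi Equations},
Research Notes in Mathematics 69, Pitman, 1982.

\bibitem{Me} A. Melikyan,
\emph{Generalized Characteristics of First Order PDEs},
Birkh\"auser, 1998.

\bibitem{QTY} J. Qian, H. V. Tran, Y. Yu,
\emph{Min-max formulas and other properties of certain classes of nonconvex effective Hamiltonians},
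Math. Ann. 372 (2018), 91--123.

\bibitem{Tr} H. V. Tran,
\emph{Adjoint methods for static Hamilton--Jacobi equations},
Calc. Var. Partial Differential Equations 41 (2011), 301--319.

\end{thebibliography}

\end{document}
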